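\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{inequality}{Inequality}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}

\title{\textbf{Constant distance code pairs over alphabets\\ with at least six letters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A,\B$ be sets of words of length $n$ over $q$ letters such that every word of $\A$ is at Hamming distance exactly $\delta$ from every word of $\B$. Ahlswede (1987) determined the maximum of $|\A||\B|$ for $q=2,4,5$, and conjectured that his formula for $q=4,5$ holds for all larger alphabets. We prove this conjecture for every $q\ge6$ and all $n$ and $\delta$. The proof uses projection and induction, as does the method developed by Kupavskii and Weltge, and by Kupavskii and Tsarev, for families with binary scalar products. Ahlswede's separate conjecture for $q=3$ is not settled here.
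\end{abstract}

\section{Introduction}

Two non-empty sets $\A,\B$ of words of length $n$ over $q$ letters form an \emph{$(n,\delta)$-pair} if $a$ and $b$ differ in exactly $\delta$ coordinates for all $a\in\A$, $b\in\B$. Let $M_q(n,\delta)$ be the largest value of $|\A||\B|$ over such pairs. This is the size of the largest rectangle on which the Hamming distance equals $\delta$, a quantity that arises in communication complexity.

Ahlswede, El Gamal and Pang~\cite{AEP} proved that $M_2(n,\delta)\le2^n$. Ahlswede and M\"ors~\cite{AM} proved that $M_q(n,\delta)\le Q^n$ for $q\ge4$, where $Q=\lfloor q^2/4\rfloor$. The exact problem for prescribed $\delta$ was taken up in~\cite{Ahl}, where it was solved for $q=2$ and for two further alphabets. Put
\[
F_q(n,\delta)=\max_{0\le j\le\delta}\;Q^j\binom{n-j}{\delta-j}(q-1)^{\delta-j}.
\]

\begin{theorem}[Ahlswede~\cite{Ahl}]\label{old}
If $q\in\{4,5\}$, then $M_q(n,\delta)=F_q(n,\delta)$ for all $0\le\delta\le n$.
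\end{theorem}

\noindent Ahlswede conjectured the same formula for $q\ge6$ (see also~\cite{AB}). To our knowledge, it has not been established for any such alphabet. We prove it for all of them.

\begin{theorem}\label{main}
If $q\ge6$, then $M_q(n,\delta)=F_q(n,\delta)$ for all $0\le\delta\le n$.
\end{theorem}

\noindent The lower bound, which is due to Ahlswede, combines two constructions.

\begin{example}[Sphere]\label{sphere}
Let $\A$ consist of one word, and let $\B$ contain all words at distance $\delta$ from it. Here $|\A||\B|=\binom n\delta(q-1)^\delta$.
\end{example}

\begin{example}[Split alphabet]\label{split}
Divide the alphabet into two parts as evenly as possible. Let $\A$ and $\B$ be the sets of all words of length $j$ over the respective parts. This is a $(j,j)$-pair with $|\A||\B|=Q^j$.
\end{example}

\noindent Concatenating Example~\ref{split} with a sphere of radius $\delta-j$ and length $n-j$ gives $M_q\ge F_q$.

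If letters are written as unit vectors, an $(n,\delta)$-pair becomes a pair of families with constant scalar product $n-\delta$. The analogous problem for set intersections was studied in~\cite{ACZ,Sgall,KS,AL}, and families with scalar products in $\{0,1\}$ in~\cite{KW,KT}.

\paragraph{Outline}
Section~\ref{prelim} sets up a minimal counterexample. In Section~\ref{types} we show that its coordinates are of three kinds. Section~\ref{lower} proves that the coordinates of the two ``mixed'' kinds have large total weight. Section~\ref{upper} proves an opposite inequality and deduces Theorem~\ref{main}. One elementary estimate is deferred to Appendix~\ref{app}.

\paragraph{Discussion of the proofs}
In outline, our scheme resembles that of Kupavskii and Weltge~\cite{KW} and Kupavskii and Tsarev~\cite{KT}. One passes to a maximal pair, projects, identifies the points with several preimages, and applies induction. The remainder is controlled by the fact that the two families cannot both vary freely in the same direction. As in~\cite{KT}, we extract structure from a projection step that is almost tight. Induction by deleting a coordinate is also familiar from the earlier work on code pairs~\cite{AM,Ahl}.

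The obstacle for $q\ge6$ is a coordinate in which one letter is shared, $u$ letters belong to $\A$ alone, and $v=q-1-u$ belong to $\B$ alone. Deleting it leaves an error proportional to $uv-u-v$, which can be positive exactly when $q\ge6$. We show that such a coordinate must be negatively correlated, in a suitable sense, with other mixed coordinates. Deleting two coordinates at once shows that each of these correlations is weak, so there are many mixed coordinates. On the other hand, an entropy form of the dimension inequality of~\cite{KW} shows that each of them costs a definite factor in $|\A||\B|$.

The argument needs a dominant letter in every coordinate, and this fails for three letters. The following conjecture is therefore left open.

\begin{conjecture}[Ahlswede~\cite{Ahl}]
$M_3(n,\delta)=\max_j18^j\binom{n-3j}{\delta-2j}2^{\delta-2j}$, where $j$ ranges over the integers with $0\le j\le\min\{\delta/2,n-\delta\}$.
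\end{conjecture}

\section{Preliminaries}\label{prelim}

\paragraph{Notation.}
We write $[\,\cdot\,]$ for an indicator, $H$ for entropy and $h$ for the binary entropy function. Logarithms are natural. From now on $q\ge6$ and $F=F_q$. We often use
\[
\frac{q-1}Q\le\min\Bigl\{\frac59,\frac4{q+1}\Bigr\},\qquad
\frac{q-2}Q\le\frac49,\qquad\frac{q-3}Q\le\frac13,\qquad\frac{q-4}Q\le\frac14.
\]
Every statement about $\A$ has a symmetric version for $\B$.

\subsection{The setup}

Fix $\ell=n-\delta$ and put $\Lambda_i=\max\{Q,(q-1)(\ell+i)/i\}$. The ratio $(\ell+i)/i$ is non-increasing in $i$, so
\[
F(\ell+\delta,\delta)=\Lambda_1\cdots\Lambda_\delta,\qquad\Lambda_1\ge\Lambda_2\ge\cdots.
\]
Suppose that Theorem~\ref{main} fails for this $\ell$, and take the least $\delta$ for which it does. Clearly $\delta\ge1$. Fix an $(n,\delta)$-pair with $|\A||\B|=M_q(n,\delta)>F(n,\delta)$, and set
\[
\Lambda=\Lambda_\delta,\quad\gamma=1/\Lambda,\quad\eta=(q-1)\gamma,\quad\theta=1-\eta,\quad\tau=\Lambda\theta=\Lambda-q+1.
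\]
Then $\gamma\le1/Q$ and $\eta\le\delta/n$. By the minimality of $\delta$,
\begin{equation}\label{ind}
|\A'||\B'|<\gamma^i|\A||\B|\quad\text{for every $(n-i,\delta-i)$-pair $(\A',\B')$, $i=1,2$.}
\end{equation}
Let $a\in\A$ and $b\in\B$ be independent and uniformly distributed, and put $\theta_k=\Pr(a_k=b_k)$. Then
\begin{equation}\label{avg}
\sum_{k=1}^n(1-\theta_k)=\delta\ge\eta n.
\end{equation}

Consider one coordinate $k$, and let $\mu,\nu$ be the distributions of $a_k,b_k$. A letter is \emph{shared} if both families use it in this coordinate, and \emph{private} if exactly one does. Let $W$ be the set of shared letters, and let $u,v$ be the numbers of private letters of $\A,\B$.

By maximality, $\A$ is closed under replacing one of its private letters by another. Hence these letters all have the same probability $x$, where we put $x=0$ if $u=0$. Define $y$ for $\B$ in the same way.

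\begin{claim}\label{pre}
If two words of $\A$ differ only in coordinate $k$, then both have a private letter there. Consequently, for $S\subseteq W$, deleting coordinate $k$ from the words of $\A$ whose $k$th letter is private or in $S$ produces exactly $(x+\mu(S))|\A|$ words.
\end{claim}
\begin{proof}
If one of the two letters were shared, a word of $\B$ with that letter would be at different distances from the two words.
\end{proof}

\begin{inequality}\label{del}
If $S,T\subseteq W$ are disjoint, then $(x+\mu(S))(y+\nu(T))<\gamma$.
\end{inequality}
\begin{proof}
The projections given by Claim~\ref{pre} for $S$ and for $T$, if non-empty, form an $(n-1,\delta-1)$-pair. Apply~\eqref{ind}.
\end{proof}

\begin{inequality}\label{exch}
Let $0\in W$ and $W\setminus\{0\}=S\sqcup T$. If $U,V\ge0$ are integers with $U+V=q-1$, then
\[
\bigl(\mu(0)+U(x+\mu(S))\bigr)\bigl(\nu(0)+V(y+\nu(T))\bigr)\le1.
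\]
\end{inequality}
\begin{proof}
Keep the words whose $k$th letter is $0$. Split the other letters into sets of sizes $U$ and $V$. Extend the two projections from the previous proof by all letters of the respective sets. This gives an $(n,\delta)$-pair, whose product cannot exceed $|\A||\B|$.
\end{proof}

Note that $W\ne\varnothing$, since otherwise $xy=1/(uv)\ge1/Q\ge\gamma$. Put $P=x+\mu(W)$ and $P'=y+\nu(W)$. Thus $P=1-(u-1)x$ if $u\ge1$, and $P=1$ if $u=0$. Inequality~\ref{del} gives
\begin{equation}\label{xy}
xP'<\gamma,\qquad yP<\gamma.
\end{equation}

\subsection{Auxiliary results}

\begin{lemma}\label{root}
If $u,v\ge1$, then $P,P'>2/3$. If $u,v\ge2$, then $P,P'>5/7$ and
\[
x<\frac1{Q-1.4(v-1)},\qquad y<\frac1{Q-1.4(u-1)}.
\]
\end{lemma}
\begin{proof}
By symmetry we only bound $P'$ and $x$, and we may assume $v\ge2$. Let $r=(u-1)\gamma$ and $r'=(v-1)\gamma$. Then $r+r'\le1/3$, and $r'\le1/4$ if $u\ge2$. By~\eqref{xy}, $PP'\ge P'-r$ and $(1-P')P<r'$. So the concave function $f(z)=(1-z)(z-r)-r'z$ is negative at $P'$. We have $P'\ge1/v$, while
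\[
f(1/v)=\frac{(v-1)(1-uv\gamma)}{v^2}\ge0,\qquad f(2/3)=\frac29-\frac{r+2r'}3\ge0.
\]
Hence $P'>2/3$. If $u\ge2$, then also $f(5/7)\ge\frac{10}{49}-\frac17\bigl(\frac23+\frac34\bigr)>0$, so $P'>5/7$. In this case $P>5/7$ as well, so $y<1.4\gamma$ and $x<\gamma/P'<1/(\Lambda-1.4(v-1))$.
\end{proof}

\noindent Let $\rho(N)=\max_j\Pr(\operatorname{Bin}(N,\theta)=j)$.

\begin{lemma}\label{bin}
For $0\le m\le n$,
\[
F(n,\delta)\ge\Lambda^n\tau^{-\ell}\rho(n-m)\,(1+12m\eta\theta)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $N=\lfloor\ell/\theta\rfloor$, so that $\ell\le N\le n$. If $N<n$, then $\eta<\delta/n$ and hence $\Lambda=Q$. In either case,
\[
F(n,\delta)\ge\Lambda^{n-N}\binom N\ell(q-1)^{N-\ell}=\Lambda^n\tau^{-\ell}\Pr(\operatorname{Bin}(N,\theta)=\ell).
\]
The last probability is $\rho(N)$, because $\ell=\lfloor(N+1)\theta\rfloor$ is a mode. Writing binomial variables as independent sums gives $\rho(N)\ge\rho(n)\ge\rho(n-m)\rho(m)$.

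It remains to apply a standard bound (see, e.g.,~\cite{BMM}). Add an independent uniform variable on $[0,1]$ to $\operatorname{Bin}(m,\theta)$. The sum has density at most $\rho(m)$, so its variance $m\eta\theta+1/12$ is at least $1/(12\rho(m)^2)$.
\end{proof}

\section{Proof of the main result}

\subsection{The three kinds of coordinates}\label{types}

\begin{claim}\label{kinds}
After renaming letters, each coordinate is of one of the following kinds.
\begin{itemize}
\item \emph{Pure:} $W=\{0\}$, and $u=0$ or $v=0$.
\item \emph{Type I:} $W=\{0\}$, $u,v\ge1$ and $u+v=q-1$.
\item \emph{Type II:} $W=\{0,1\}$ and, up to interchanging the families, $u=q-2$ and $v=0$. In this case $\xi=\mu(1)$ and $\eps=\nu(1)$ satisfy $\eps<1/4$ and
\begin{equation}\label{xi}
x+u\xi\le\eps/(1-\eps).
\end{equation}
\end{itemize}
\end{claim}
\begin{proof}
If $|W|=1$ and $u,v\ge1$, then Inequality~\ref{exch} with $V=v$ forces $u+v=q-1$. So assume that $|W|\ge2$, and hence $u+v\le q-2$.

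We first check that $PP'\ge2/3$. If $u=0$, then $P=1$, $y<\gamma$ and $P'\ge1-(q-3)\gamma\ge2/3$. The case $v=0$ is symmetric. If $u,v\ge1$, the numbers $r,r'$ from the proof of Lemma~\ref{root} satisfy $r+r'\le1/4$. By~\eqref{xy} and that lemma,
\[
PP'=1-(1-P)P'-(1-P')P-(1-P)(1-P')\ge1-r-r'-\frac{rr'}{PP'}\ge\frac34-\frac9{256}>\frac23.
\]
Since $\gamma\le1/9$, every partition $W=S\sqcup T$ satisfies
\begin{equation}\label{six}
(x+\mu(S))(y+\nu(T))<PP'/6.
\end{equation}

Suppose that every shared letter has $\mu$-measure at most $2P/3$. Then some partition has both $x+\mu(S)\ge P/3$ and $x+\mu(T)\ge P/3$. Indeed, take for $S$ one letter of measure at least $P/3$ if there is one, and otherwise a minimal set with $x+\mu(S)\ge P/3$. One of $y+\nu(S)$ and $y+\nu(T)$ is at least $P'/2$, which contradicts~\eqref{six}.

Thus some shared letter $0$ has $\mu(0)>2P/3$. Put $\xi=\mu(W\setminus\{0\})$ and $\eps=\nu(W\setminus\{0\})$. By~\eqref{six}, $y+\eps<P'/4$. Hence $\nu(0)>3P'/4$, and~\eqref{six} gives $\xi<2P/9$. So $0<\xi,\eps<1/4$.

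Inequality~\ref{exch} with $T=\varnothing$ and $V=v$, together with its symmetric version, gives
\[
x+(q-2-v)\xi\le\frac\eps{1-\eps},\qquad y+(q-2-u)\eps\le\frac\xi{1-\xi}.
\]
Multiplying, we get $(q-2-u)(q-2-v)<16/9$. The two factors are non-negative integers with sum at least $4$, so one of them is zero. This is type II.
\end{proof}

Call the coordinates of types I and II \emph{mixed}. Let $K$ be the set of mixed coordinates, and let $m=|K|$. For $k\in K$ we define functions $X_k$ on $\A$ and $Z_k$ on $\B$, their means $\alpha=\E X_k$ and $\beta=\E Z_k$, and four more numbers. The subscript $k$ is omitted when there is no ambiguity.

For type I, let $X_k=[a_k\ne0]$ and $Z_k=[b_k\ne0]$, so that $\alpha=ux$ and $\beta=vy$. Put
\[
\bar\alpha=\frac{u\gamma}{P'},\quad\bar\beta=\frac{v\gamma}P,\quad e=\max\{uv-u-v,0\}\,xy,\quad s=u(\gamma-xP')+v(\gamma-yP).
\]
For type II with $u=q-2$, let $X_k=[a_k\ne0]+[a_k=1]$ and $Z_k=[b_k\ne0]$, so that $\alpha=ux+2\xi$ and $\beta=\eps$. With $c=\mu(0)+x$, put
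\begin{gather*}
\bar\alpha=(u-2)\gamma+\frac{2\gamma}{1-\eps},\qquad\bar\beta=\frac\gamma c,\qquad e=0,\\
s=(u-1)(\gamma-x)+\bigl(\gamma-(x+\xi)(1-\eps)\bigr)+(\gamma-\eps c).
\end{gather*}
The other orientation of type II is symmetric. By Inequality~\ref{del}, every summand in the definitions of $s$ is positive.

In a mixed coordinate, $[a_k\ne b_k]=[a_k\ne0]+[b_k\ne0]-X_k(a)Z_k(b)$. In a pure coordinate the same identity holds without the last term. As the distance is constant,
\begin{equation}\label{four}
\sum_{k\in K}\bigl(X_k(a)-X_k(a')\bigr)\bigl(Z_k(b)-Z_k(b')\bigr)=0\qquad(a,a'\in\A,\ b,b'\in\B).
\end{equation}
Finally, set $C=1.37$ if $q=6$, and $C=1.5$ if $q\ge7$.

\begin{claim}\label{bounds}
A pure coordinate has $1-\theta_k<\eta$. A mixed coordinate has the following properties.
\begin{enumerate}
\item[(i)] $1-\theta_k\le\eta+e-s$.
\item[(ii)] In type II, $\eps<3/17$ and $c>0.64$. If $q\ge7$, then also $\alpha<0.45$.
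\item[(iii)] $\alpha,\beta<\min\{1/2,\eta\}$.
\item[(iv)] $C\beta(\bar\alpha-\alpha)\le1.06s$ and $C\alpha(\bar\beta-\beta)\le1.06s$.
\end{enumerate}
\end{claim}
\begin{proof}
If the coordinate is pure with $u=0$, then $1-\theta_k=vy<\eta$ by~\eqref{xy}.

In type I, (i) follows from
\[
1-\theta_k=ux+vy-uvxy=uxP'+vyP+(uv-u-v)xy.
\]
If $v=1$, then $\alpha<4/9$. Otherwise $\alpha<(q-3)\gamma/P'<1/2$. Also
\[
\alpha=uxP'+(v-1)\alpha y<u\gamma+v\gamma=\eta,
\]
because $y<1.5\gamma$. This proves (iii). For (iv), we have $\beta(\bar\alpha-\alpha)\le s\beta/P'$ and $\beta/P'<v\gamma/(PP')$. By Lemma~\ref{root}, the last ratio is at most $\frac49\cdot\frac32$ if $u=1$, at most $\frac16$ if $v=1$, and at most $\frac13\cdot\frac{49}{25}$ otherwise. So it never exceeds $2/3$.

In type II, (i) follows from $1-\theta_k=(u-1)x+(x+\xi)(1-\eps)+\eps c$. We also have
\[
\eps<\frac\gamma c,\qquad c>1-(q-4)\gamma-\frac\gamma{1-\eps},\qquad\alpha<(q-4)\gamma+\frac{2\gamma}{1-\eps}.
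\]
Starting from $\eps<1/4$, these give in turn
\begin{align*}
&c>\tfrac{17}{27},\quad\eps<\tfrac3{17},\quad c>\tfrac9{14},\quad\alpha<\tfrac{31}{63}&&\text{if }q=6,\\
&c>\tfrac{23}{36},\quad\eps<\tfrac3{23},\quad c>0.65,\quad\alpha<0.45&&\text{if }q\ge7.
\end{align*}
Now (ii) and (iii) follow. For (iv), use $\beta(\bar\alpha-\alpha)\le2\eps s/(1-\eps)<3s/7$ and $\alpha(\bar\beta-\beta)\le s\alpha/c$. Here $\alpha/c<0.77$ if $q=6$, and $\alpha/c<0.7$ if $q\ge7$.
\end{proof}

\subsection{The mixed coordinates have large weight}\label{lower}

Define the \emph{weight} of a mixed coordinate by
\[
w_k=(C-1)\alpha_k\beta_k+1.06e_k.
\]

\begin{inequality}\label{weight}
$\sum_{k\in K}w_k>\theta-0.01$.
\end{inequality}

By~\eqref{avg}, some coordinate $t$ has $1-\theta_t\ge\eta$. By Claim~\ref{bounds}, it is mixed and $e_t\ge s_t>0$. So it is of type I, with $u_t,v_t\ge2$. Rearranging $u_t(\gamma-x_tP'_t)<e_t$ gives
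\begin{equation}\label{xt}
\gamma/x_t<1-v_ty_t/u_t<1.
\end{equation}

\begin{claim}\label{const}
If $z\ge0.64$, then $\dfrac\gamma{x_t}\cdot\dfrac z{z+P'_t-1}\le C$.
\end{claim}
\begin{proof}
We omit the subscript $t$. By~\eqref{xt}, the expression is at most
\[
\frac{1-vy/u}{1-(v-1)y/0.64},
\]
which increases with $y$. For $q=6$, Lemma~\ref{root} gives $y<1/7.6$ if $(u,v)=(2,3)$, and $y<1/6.2$ if $(u,v)=(3,2)$. The corresponding values are below $1.364$ and $1.2$.

For the bound $1.5$ we need $y(4.6875(v-1)-2v/u)\le1$. By Lemma~\ref{root}, it suffices that
\[
Q-1.4(u-1)-4.6875(v-1)+2v/u\ge0.
\]
Since $Q\ge(u+v)(u+v+2)/4$ and $2/u\ge2-u/2$, the left side is at least
\[
\tfrac14(u-1.8)^2+\tfrac14(v-4.375)^2+0.49.\qedhere
\]
\end{proof}

\noindent For $k\in K$, put $\alpha_k^*=\E(X_k\mid a_t\ne0)$ and $\beta_k^*=\E(Z_k\mid b_t\ne0)$.

\begin{claim}\label{two}
If $k\in K\setminus\{t\}$, then $\alpha_k^*\le C\bar\alpha_k$ and $\beta_k^*\le C\bar\beta_k$.
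\end{claim}
\begin{proof}
By symmetry it is enough to prove the first inequality. Symbols without a subscript refer to coordinate $k$. We use the following choices of disjoint sets $S,T\subseteq W$:
\begin{itemize}
\item $(\varnothing,\{0\})$ in type I;
\item $(\varnothing,\{0,1\})$ and $(\{1\},\{0\})$ in type II with $v=0$;
\item $(\{1\},\{0\})$ in type II with $u=0$.
\end{itemize}
Let $f(a)$ be $1$ if $a_k\in S$, be $1/u$ if $a_k$ is private, and be $0$ otherwise. Define $g(b)$ in the same way from $T$ and $v$. Let $g_t(b)$ be $1$ if $b_t=0$, and $1/v_t$ otherwise. In each case $z=\E g$ exceeds $0.64$.

Delete coordinates $t$ and $k$ from
\[
\A'=\{a:a_t\ne0,\ f(a)>0\}\quad\text{and}\quad\B'=\{b:g(b)>0\}.
\]
Words of $\A'$ differ from words of $\B'$ in both coordinates, so~\eqref{ind} applies with $i=2$. By Claim~\ref{pre}, the first projection has $x_t\E(f\mid a_t\ne0)|\A|$ elements.

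We show that the second has $\E(gg_t)|\B|$ elements. Otherwise two words $b,b'\in\B'$ have the same projection, but are not related by changing private letters at $t$ and $k$. By Claim~\ref{pre}, in each of these two coordinates their letters are distinct and not both private. Say $b_t=0$ and $b'_t$ is private. Then
\[
[a_t=0]+[a_k=b_k]=[a_k=b'_k]\quad\text{for all }a\in\A.
\]
Hence $b_k$ is not shared. So $v\ge1$, $b'_k=0$, and $a_t=0$ if and only if $a_k=0$.

In this situation, replace $\B'$ by $\{b:b_k=0\}$, for which Claim~\ref{pre} excludes such coincidences. With $u'=\max\{u,1\}$, \eqref{ind} gives
\[
(x_t/u')\bigl(P'_t-\Pr(b_k\ne0)\bigr)<\gamma^2.
\]
Since $x_t>\gamma$, it follows that $P'_t<\Pr(b_k\ne0)+u'\gamma$. In type II the right side is below $1/2+1/9$. In type I it is
\[
vy+u\gamma<\eta+v(u-1)xy\le\frac59+\frac94\Bigl(\frac{(q-2)\gamma}2\Bigr)^2\le\frac23.
\]
Both bounds contradict $P'_t>5/7$.

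Thus $x_t\E(f\mid a_t\ne0)\,\E(gg_t)<\gamma^2$. As $g$ and $g_t$ take values in $[0,1]$, we have $\E(gg_t)\ge z+P'_t-1$. Claim~\ref{const} now gives
\[
\E(f\mid a_t\ne0)\le C\gamma/z.
\]
In type I, $X_k=uf$ and $z=P'$. In type II with $v=0$, the two functions $f_1,f_2$ have $z=1$ and $z=1-\eps$, and $X_k=(u-2)f_1+2f_2$. In type II with $u=0$, we have $X_k=f$ and $z=\nu(0)+y$. Each case yields $\alpha_k^*\le C\bar\alpha_k$.
\end{proof}

\begin{proof}[Proof of Inequality~\ref{weight}]
Take expectations in~\eqref{four}, with the four words independent. Let $a',b'$ be uniform, and let $a,b$ be uniform subject to $a_t\ne0$ and $b_t\ne0$. The term $k=t$ equals $\theta_t$, so
\[
\theta_t=-\sum_{k\in K\setminus\{t\}}(\alpha_k^*-\alpha_k)(\beta_k^*-\beta_k).
\]
A coordinate contributes positively only if its two differences have opposite signs. If, say, $\alpha_k^*>\alpha_k$, then by Claims~\ref{two} and~\ref{bounds}(iv) its contribution is at most
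\[
(C\bar\alpha_k-\alpha_k)\beta_k\le(C-1)\alpha_k\beta_k+1.06s_k.
\]
By~\eqref{avg} and Claim~\ref{bounds}, $\sum_Ks_k\le\sum_Ke_k$. Therefore
\[
\sum_{k\in K}w_k\ge\theta_t+(C-1)\alpha_t\beta_t\ge\theta-\bigl(e_t-(C-1)\alpha_t\beta_t\bigr).
\]
For $q=6$ the last bracket is negative, since $e_t=\alpha_t\beta_t/6$. For $q\ge7$ it equals
\[
\bigl(u_tv_t/2-(q-1)\bigr)x_ty_t\le(q-1)(q-9)x_ty_t/8.
\]
This is non-positive for $q\le9$. For $q\ge10$, the bound $x_ty_t<2/Q^2$ shows that it is less than $4(q-9)/((q-1)(q+1)^2)<0.01$.
\end{proof}

\subsection{The entropy bound and the proof of Theorem~\ref{main}}\label{upper}

For $k\in K$, put
\[
H_k=\begin{cases}
\max\{h(\alpha),h(\beta)\}+\alpha\ln u+\beta\ln v&\text{in type I},\\
H(\mu)&\text{in type II with }u=q-2,
\end{cases}
\]
and symmetrically in the other orientation. The \emph{loss} of coordinate $k$ is
\[
L_k=\ln\Lambda-\theta_k\ln\tau-H_k.
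\]

\begin{inequality}\label{ent}
$\sum_{k\in K}L_k<\frac12\ln(1+12m\eta\theta)$.
\end{inequality}
\begin{proof}
Order $K$. Write $a_{<k}$ for the letters of $a$ in the coordinates of $K$ before $k$, and $b_{>k}$ for the letters of $b$ in the coordinates of $K$ after $k$. For each $k$, either $X_k(a)$ is determined by $a_{<k}$, or $Z_k(b)$ is determined by $b_{>k}$. Otherwise we could choose four words for which~\eqref{four} has exactly one non-zero term. We deduce that
\begin{equation}\label{chain}
H(a_k\mid a_{<k})+H(b_k\mid b_{>k})\le H_k.
\end{equation}
In type I this is immediate. In type II, the left side is at most $H(\mu)$ if $Z_k$ is determined, and at most $ux\ln u+h(\eps)$ if $X_k$ is determined. Inequality~\ref{exch} with $U=0$ and $T=\{1\}$ gives $\mu(0)(1+u\eps)\le1$. Hence $\eps\le1-\mu(0)\le\alpha<1/2$, and so
\[
ux\ln u+h(\eps)\le ux\ln u+h(1-\mu(0))\le H(\mu).
\]
This proves~\eqref{chain}. By the chain rule, applied in opposite orders, $H(a_K)+H(b_K)\le\sum_KH_k$.

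Fix the restrictions $a_K$ and $b_K$, and suppose that they agree in $j$ places. In every pure coordinate one of the families is identically $0$. So the rest of the pair $(a,b)$ is determined by a single word of length $n-m$ with exactly $\ell-j$ zeros. The number of such words is
\[
\binom{n-m}{\ell-j}(q-1)^{n-m-\ell+j}\le\Lambda^{n-m}\tau^{j-\ell}\rho(n-m).
\]
The expectation of $j$ is $\sum_K\theta_k$. Consequently,
\[
\ln(|\A||\B|)=H(a,b)\le n\ln\Lambda-\ell\ln\tau+\ln\rho(n-m)-\sum_{k\in K}L_k.
\]
It remains to use $|\A||\B|>F(n,\delta)$ and Lemma~\ref{bin}.
\end{proof}

\noindent The last ingredient compares loss and weight within one coordinate. It is proved in Appendix~\ref{app}.

\begin{claim}\label{local}
Let $\kappa=1/\eta$ if $\eta\le1/4$, and $\kappa=2.7$ otherwise. Then $L_k\ge\gamma/2+\kappa w_k$ for every $k\in K$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\sigma=(q-1)\theta$. Inequalities~\ref{weight} and~\ref{ent} and Claim~\ref{local} give
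\[
\kappa(\theta-0.01)<\tfrac12\ln(1+12\sigma m\gamma)-\tfrac12m\gamma.
\]
Maximising the right side over real values of $m\gamma$, we obtain
\begin{equation}\label{last}
\kappa(\theta-0.01)<\frac12\ln(12\sigma)-\frac12+\frac1{24\sigma}.
\end{equation}
Recall that $\eta\le4/(q+1)$. If $\eta\le1/4$, then~\eqref{last} implies $0.74/\eta<\frac12\ln(48/\eta)$, which is false for $1/\eta\ge4$.

If $\eta>1/4$, then $q\le14$. For fixed $q$, the left side of~\eqref{last} minus the right side increases with $\theta$ on $[4/9,1]$, since its derivative is at least $2.7-1/(2\theta)$. At the least possible value $\theta=1-(q-1)/Q$, this difference exceeds the following numbers:
\[
\begin{array}{c|ccccccccc}
q&6&7&8&9&10&11&12&13&14\\\hline
&0.01&0.01&0.05&0.05&0.07&0.07&0.08&0.07&0.08
\end{array}
\]
So~\eqref{last} fails again. Hence there is no counterexample, and $M_q(n,\delta)\le F_q(n,\delta)$.
\end{proof}

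\appendix
\section{Appendix}\label{app}

We prove Claim~\ref{local}. We use Gibbs' inequality: for a distribution $p$ and positive numbers $\omega_i$,
\[
H(p)+\sum_ip_i\ln\omega_i\le\ln\sum_i\omega_i.
\]
Note that $\tau\ge Q-q+1\ge(q-1)(q-3)/4$, and that $\tau\ge3(q-1)$ when $\eta\le1/4$.

\paragraph{Type I}
If $u>v$, then Inequality~\ref{exch} with $U=u-1$ gives $(1-x)(1+y)\le1$. Hence $\alpha\ge(v+1)y/(1+y)\ge\beta$. By symmetry we may therefore assume that $u\ge v$ and $\beta\le\alpha<1/2$.

Gibbs' inequality gives $h(\alpha)+\alpha\ln u+(1-\alpha)\ln\tau\le\ln(\Lambda-v)$. Since $\theta_k=(1-\alpha)(1-\beta)$ and $\gamma>yP$,
\[
L_k\ge v\gamma+\beta\bigl((1-\alpha)\ln\tau-\ln v\bigr)\ge\gamma/2+y\Phi,
\]
where
\[
\Phi=(v-\tfrac12)P+v\bigl((1-\alpha)\ln\tau-\ln v\bigr).
\]
Also $w_k=y\Psi$, where
\begin{equation}\label{psi}
\Psi=x\bigl((C-1)uv+1.06\max\{uv-u-v,0\}\bigr)\le\alpha(1.56v-1.06).
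\end{equation}
We must show that $\Phi\ge\kappa\Psi$.

Suppose that $\eta\le1/4$. Then $P\ge1-\alpha>3/4$ and $\tau\ge\max\{6v,v(v-1)\}$. The function $\frac34\ln\max\{6v,v(v-1)\}-\ln v$ is smallest at $v=7$, where it exceeds $0.85$. Hence $\Phi\ge1.6v-0.375$. On the other hand, $\kappa\Psi\le1.56v-1.06$, because $\alpha<\eta$.

Suppose that $\eta>1/4$, so that $q\le14$ and $v\le6$. The table below covers all cases. Its third column comes from~\eqref{xy} in the first row, and from Lemma~\ref{root} in the others. The first row uses $P>2/3$ and the upper bound in~\eqref{psi}. The next three use $P=1-(u-1)x$, $\alpha=ux$ and the exact formula for $\Psi$. The last four use $P\ge1-\alpha$ and the upper bound in~\eqref{psi}.
\[
\begin{array}{c|c|c|c|c|c}
v&q&\text{bound}&\tau\ge&\Phi>&2.7\Psi<\\\hline
1&6\text{--}14&\alpha<4/9&4&1.10&0.60\\
2&6&x<1/7.6&4&1.39&1.17\\
2&7&x<1/10.6&6&1.92&1.56\\
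3&7&x<1/9.2&6&2.28&2.26\\
2&8\text{--}14&\alpha<0.35&9&2.44&1.95\\
3&8\text{--}14&\alpha<0.304&9&3.03&2.98\\
4&9\text{--}14&\alpha<0.254&12&4.47&3.56\\
5,6&11\text{--}14&\alpha<0.21&20&7.30&4.80
\end{array}
\]

\paragraph{Type II}
Assume that $u=q-2$. Here $\theta_k=\mu(0)-\eps(1-\alpha)$. Apply Gibbs' inequality with $\omega=\tau$ for the letter $0$, $\omega=1/2$ for the letter $1$, and $\omega=1$ for each private letter. These numbers sum to $\Lambda-1/2$, so
\[
L_k\ge\gamma/2-\xi\ln2+\eps(1-\alpha)\ln\tau.
\]
Since $w_k=(C-1)\alpha\eps$, it suffices to prove that
\begin{equation}\label{goal}
(1-\alpha)\ln\tau-(\xi/\eps)\ln2\ge\kappa(C-1)\alpha.
\end{equation}
By~\eqref{xi}, $u\ge4$ and $\eps<3/17$, we have $(\xi/\eps)\ln2<0.22$.

If $\eta\le1/4$, the left side of~\eqref{goal} exceeds $\frac34\ln15-0.22$, while the right side is at most $1/2$.

If $\eta>1/4$ and $q\ge7$, the left side exceeds $0.55\ln6-0.22>0.76$, while the right side is below $0.61$.

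Finally, let $\eta>1/4$ and $q=6$. Then $\kappa(C-1)<1$ and $x<1/9$. Moreover, \eqref{xi} and Inequality~\ref{del} give
\[
\frac\xi\eps\le\frac{17}{56}-\frac{17x}{12},\qquad\alpha=2x+2(x+\xi)<2x+\frac{17}{63}.
\]
So the left side of~\eqref{goal} minus the right side is at least
\[
\ln4-(1+\ln4)\Bigl(2x+\frac{17}{63}\Bigr)-\Bigl(\frac{17}{56}-\frac{17x}{12}\Bigr)\ln2>0.53-3.8x>0.
\]
This completes the proof of Claim~\ref{local}.\qed

\end{document}
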